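\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{claim*}{Claim}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\coo}{c_{00}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Banach spaces of type $p$ with no upper $\ell_p$ estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for each $1<p\leq2$ there is a superreflexive Banach space $X$ of type $p$ such that no normalized sequence in $X$, or in any quotient of $X$, has an upper $\ell_p$ estimate. Its dual has cotype $q=p/(p-1)$ and contains no normalized sequence with a lower $\ell_q$ estimate. The type constant can be taken arbitrarily close to $1$. In particular, there is an infinite dimensional space of type $2$ into which every operator from Hilbert space is compact, and the Euclidean distortion of its finite dimensional subspaces can grow as slowly as we wish.
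\end{abstract}
\maketitle

\section{Introduction}

An inequality which holds for most choices of signs can often be made to hold for all of them by passing to a subsequence. In a space of type $p$, random sums of unit vectors are dominated by the $\ell_p$ norm of their coefficients. Weakly null sequences have subsequences with many partial unconditionality properties. One therefore expects a space of type $p$ to contain many sequences which are dominated by the basis of $\ell_p$. We show that it need not contain any. We first recall what is known.

A Banach space has property $(S_p)$ if each of its normalized weakly null sequences has a subsequence with an upper $\ell_p$ estimate. Knaust and Odell \cite{KO} showed that the constant in this estimate can then be chosen independently of the sequence. Freeman \cite{F} proved the same with any normalized basic sequence in place of the basis of $\ell_p$, and further extensions appear in \cite{BCF} and \cite{C2}. These theorems leave open which spaces have upper estimates to begin with, and type is the natural candidate for a sufficient condition.

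Rakov \cite{R1} proved that in a space of type $p>1$ every weakly null sequence has a subsequence whose partial sums are $O(n^{1/p})$. Such a space has $(S_r)$ for all $1<r<p$ (see \cite{R2}, \cite{KO}, \cite{FJ}). The endpoint $r=p$ is reached for unconditional sequences, and it is reached in $p$-uniformly smooth spaces. Type $p$ is weaker than $p$-uniform smoothability, by examples of Pisier \cite{P}, James \cite{J2}, and Pisier and Xu \cite{PX}. The growth of partial sums alone does not give the endpoint, as the basis of the Lorentz space $\ell_{p,1}$ shows, but that space has no nontrivial type. We know of no earlier example of a space of type $p$ which fails $(S_p)$.

\begin{defn}
A sequence $(x_i)$ has an \emph{upper $\ell_p$ estimate} if $\|\sum a_ix_i\|\leq C\|a\|_p$ for some $C<\infty$ and all $a\in\coo$. It has a \emph{lower $\ell_q$ estimate} if $\|\sum a_ix_i\|\geq c\|a\|_q$ for some $c>0$ and all $a\in\coo$. The \emph{type $p$ constant} $T(\rho)$ of a seminorm $\rho$ is the least $T\in[1,\infty]$ such that
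\[
\E\,\rho\Big(\sum\xi_iz_i\Big)^p\leq T^p\sum\rho(z_i)^p
\]
for all finite sequences $(z_i)$, where the $\xi_i$ are independent random signs.
\end{defn}

Our main theorem is the following.

\begin{thm}\label{main}
Let $1<p\leq2$, let $\frac1p+\frac1q=1$, and let $(\eta_k)$ be positive numbers. There is an infinite dimensional superreflexive Banach space $X$ with a monotone basis which has the following properties.
\begin{enumerate}
\item[(i)] For each $k\in\N$ there is a norm on $X$ with $\tn{x}_k\leq\|x\|\leq k!\,\tn{x}_k$ whose type $p$ constant is at most $1+\eta_k$. In particular, $X$ has type $p$ and $X^*$ has cotype $q$.
\item[(ii)] No normalized sequence in $X$, or in a quotient of $X$, has an upper $\ell_p$ estimate.
\item[(iii)] No normalized sequence in $X^*$ has a lower $\ell_q$ estimate.
\end{enumerate}
\end{thm}

The constant in (i) cannot be lowered to $1$, because a norm with type $p$ constant $1$ is $p$-uniformly smooth. For $p=2$, Kwapie\'n's theorem \cite{K} says that type $2$ and cotype $2$ together characterize Hilbert space. Either one alone does not supply even a single Hilbertian, respectively Besselian, sequence.

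\begin{cor}\label{hilbert}
Let $2\leq\omega_1\leq\omega_2\leq\cdots$ tend to infinity. There is an infinite dimensional Banach space $X$ of type $2$ such that every $N$-dimensional subspace of $X$ is $\omega_N$-isomorphic to $\ell_2^N$, and every operator from $\ell_2$ into a quotient of $X$ is compact. The space $X^*$ has cotype $2$, and every operator from a subspace of $X^*$ into $\ell_2$ is compact.
\end{cor}

Several known ideas enter the proof. We use the coding of Maurey and Rosenthal \cite{MR} together with almost orthogonal asymptotic sets, as Gowers and Maurey do in \cite[\S1]{GM}. The sets are those of Odell and Schlumprecht \cite{OS1}. A norm which is a sum of seminorms defined in terms of one another appears in \cite{OS2}, and interpolation is used to control local geometry in \cite{PX} and \cite{Fe}. The main new point is that coded functionals of length $n$ gain a factor $n^{1/q}$ on suitable vectors, but cost only $n^{o(1)}$ in the type constant. Interpolation turns this into an arbitrarily large gain at an arbitrarily small cost, and the step can then be repeated infinitely often.

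In section 2 we state two propositions and deduce Theorem \ref{main} from them. The propositions are proved in sections 3 and 4. In section 5 we prove Corollary \ref{hilbert} and give examples which show how sharp the theorem is.

Scalars are real, and $p$ and $q$ are fixed as in Theorem \ref{main}. Both vectors and functionals are written as elements of $\coo$, with unit vectors $(e_i)$. For a finite interval $E\subset\N$, $Ex$ is the restriction of $x$ to $E$. We put $P_mx=[1,m]x$ and identify $P_m\coo$ with $\R^m$. We write $E<F$ for $\max E<\min F$, and use the same notation for supports of vectors. Products, powers, maxima and minima $\wedge$ of vectors are taken coordinatewise. The Schreier family $\cS_0$ consists of the sets with at most one element, and $\cS_{e+1}$ consists of the unions of sets $F_1<\dots<F_m$ from $\cS_e$ with $m\leq F_1$. These families increase with $e$. They are closed under taking subsets and under moving elements to the right in an order preserving way.

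\section{Main Results}

The norm of $X$ will be an $\ell_p$ sum of seminorms, each built from those which come after it. Along with the type constant, we keep track of a lower estimate.

\begin{defn}\
\begin{enumerate}
\item[(i)] A seminorm $\rho$ on $\coo$ is \emph{monotone} if $\rho(P_mx)\leq\rho(x)$ for all $m$ and $x$.
\item[(ii)] $L(\rho)$ is the least $L\in[1,\infty]$ such that $\sum_{i=1}^m\rho(E_ix)^p\leq L^p\rho(x)^p$ for all $x$ and all intervals $m\leq E_1<\dots<E_m$. We put $\Gamma(\rho)=\max\{T(\rho),L(\rho)\}$.
\item[(iii)] A \emph{system} is a sequence $\nu=(\nu_l)_{l\geq1}$ of monotone seminorms on $\coo$ such that $\nu_l(e_i)=0$ for $i<l$. Given a system, we write
\[
\rho_J(x)=\Big(\sum_{l\geq J}\nu_l(x)^p\Big)^{1/p}\quad\text{and}\quad\rho=\rho_1.
\]
\end{enumerate}
\end{defn}

The sums in (iii) are finite. The constant $\Gamma$ of an $\ell_p$ sum of seminorms is at most the supremum of the constants of the summands, and $\Gamma=1$ for the seminorm $|x_k|$.

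Put $\eps_j=1/(4^jj!)$, so that
\begin{equation}\label{eps}
\sum_{i>j}2i\eps_i\leq\eps_j\qquad\text{for all }j\in\N.
\end{equation}
Our first proposition is the theorem of Odell and Schlumprecht \cite{OS1}, with a bound on the supports involved. Such a quantification was considered earlier by Causey \cite{C1}.

\begin{prop}\label{sets}
There are sets $B_j$, $j\in\N$, of nonnegative vectors in $\coo$ with the following properties.
\begin{enumerate}
\item[(i)] If $b\in B_j$ then $\|b\|_q\leq1$, $\supp b\subset[j,\infty)$, and $P_mb\in B_j$ for all $m$.
\item[(ii)] If $j<j'$, $b\in B_j$ and $b'\in B_{j'}$, then $\|b\wedge b'\|_q\leq\eps_j$.
\item[(iii)] Let $u_1<u_2<\cdots$ be nonnegative with $\|u_i\|_q=1$, and let $j,i_0\in\N$. Then there are $F\in\cS_2$ with $F>i_0$ and $a_i\geq0$ with $\sum_{i\in F}a_i^q=1$ such that $\sum_{i\in F}a_iu_i\in B_j$.
\end{enumerate}
\end{prop}

We fix these sets for the rest of the paper.

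\begin{defn}
Let $\nu$ be a system.
\begin{enumerate}
\item[(i)] A \emph{piece of weight $j$} is a nonzero $g\in\coo$ with rational coordinates for which there is $b\in B_j$ such that
\begin{equation}\label{piece}
|g(x)|\leq\sum_lb_l\nu_l(x)\qquad\text{for all }x\in\coo.
\end{equation}
\item[(ii)] A \emph{coding} is an injection $\sigma$ into $\N$, defined on the finite (possibly empty) sequences of nonzero rational vectors in $\coo$, such that $\sigma(g_1,\dots,g_m)>\supp g_i$ for all $i\leq m$.
\item[(iii)] Given a coding, $(g_1,\dots,g_m)$ is a \emph{special sequence} if each $g_i$ is a piece of weight $j_i=\sigma(g_1,\dots,g_{i-1})$.
\end{enumerate}
\end{defn}

A piece of weight $j$ is supported in $[j,\infty)$. Hence a special sequence satisfies $j_1\leq\supp g_1<j_2\leq\supp g_2<\cdots$. The next proposition is the main step of the construction.

\begin{prop}\label{step}
Let $K>1$ and $\gamma>0$. There are an integer $n>K^q$, a coding $\sigma$, and a rule which assigns to each system $\nu$ a monotone seminorm $\Psi$, such that the following hold.
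\begin{enumerate}
\item[(i)] $\rho\leq\Psi\leq K\rho$.
\item[(ii)] $\Gamma(\Psi)\leq(1+\gamma)\Gamma(\rho)$.
\item[(iii)] If $\supp x\subset[J,\infty)$, then $\Psi(x)\leq\rho(x)+n\rho_J(x)$.
\item[(iv)] If $(g_1,\dots,g_n)$ is special, then $|\sum_{i=1}^ng_i(x)|\leq K^{-1}n^{1/q}\Psi(x)$ for all $x$.
\item[(v)] The restriction of $\Psi$ to $\R^m$ depends only on the restrictions of the $\nu_l$ to $\R^m$.
\end{enumerate}
\end{prop}

We will use two forms of the Hahn--Banach theorem. A functional dominated by the sum of two seminorms is the sum of two functionals, each dominated by one of them. A functional dominated on a subspace by a finite sum $(\sum\nu_l^p)^{1/p}$ is dominated there by $\sum u_l\nu_l$ for some $u\geq0$ with $\|u\|_q=1$.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: the space.} Choose $0<\delta_k\leq2^{-k}/k!$ so that $\prod_{i\geq k}(1+\delta_i)\leq1+\eta_k$ for all $k$. Apply Proposition \ref{step} with $K=k/\delta_k$ and $\gamma=\delta_k$ to get $n_k$, $\sigma_k$ and a rule. For a system $\nu$, let $\Psi_k$ be the seminorm which this rule assigns to the system $(0,\dots,0,\nu_{k+1},\nu_{k+2},\dots)$. We claim that there is a system for which
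\begin{equation}\label{rec}
\nu_k(x)^p=|x_k|^p+\delta_k^p\Psi_k(x)^p\qquad\text{for all }k\in\N.
\end{equation}

For $m\in\N$ put $\nu_l^m=0$ for $l>m$, and define $\nu^m_m,\nu^m_{m-1},\dots,\nu^m_1$ in turn by \eqref{rec}. By Proposition \ref{step}(i), $\nu^m$ is a system. By (ii) and downward induction on $k$, its seminorms $\rho^m_k$ satisfy $\Gamma(\rho_k^m)\leq\prod_{i\geq k}(1+\delta_i)$. If $m\leq m'$, then $\nu_k^m=\nu_k^{m'}$ on $\R^m$. Indeed, both vanish there when $k>m$, and the other cases follow from (v) by downward induction. Thus $\nu_k=\lim_m\nu_k^m$ defines a system. It satisfies \eqref{rec} by (v), and
\[
\Gamma(\rho_k)\leq\prod_{i\geq k}(1+\delta_i)\leq\min\{2,1+\eta_k\}.
\]

Let $X$ be the completion of $\coo$ under the norm $\|x\|=\rho_1(x)$, and put
\[
\tn{x}_k=\Big(\sum_{i<k}|x_i|^p+\rho_k(x)^p\Big)^{1/p}.
\]
Since $\delta_k\Psi_k\leq k\rho_{k+1}$, we have $\tn{x}_{k+1}\leq\tn{x}_k\leq(k+1)\tn{x}_{k+1}$. This proves (i). For large $k$ the type constant of $\tn{\cdot}_k$ is less than $2^{1/q}$. That norm is then uniformly nonsquare, so $X$ is superreflexive by \cite{J1}. The unit vectors form a monotone basis of $X$, and their biorthogonal functionals form a basis of $X^*$.

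Applying $L(\rho_1)\leq2$ three times, we see that for successive intervals $(E_i)$ whose minima form a set in $\cS_3$,
\begin{equation}\label{S3}
\Big(\sum\|E_ix\|^p\Big)^{1/p}\leq8\|x\|.
\end{equation}

\emph{Step 2: a decomposition in $X^*$.} Suppose that some bounded sequence in $X^*$ has a lower $\ell_q$ estimate. Take differences along a weakly convergent subsequence, pass to a further subsequence, and perturb. This gives $c>0$ and functionals $y_i$ with $\|y_i\|\leq1$, supported in intervals $E_1<E_2<\cdots$, such that $\|\sum a_iy_i\|\geq c\|a\|_q$. We will pass to subsequences several more times without changing notation.

Fix $k$ with $24\cdot2^{-k}\leq c/2$. We may assume $E_1>k$. For $x$ supported in $E_i$ we have $|y_i(x)|\leq k!\,\rho_k(x)$. Hence there is $w_i=(w_{i,l})_{l\geq k}\geq0$ with $\|w_i\|_q\leq k!$ such that
\[
|y_i(x)|\leq\sum_{l\geq k}w_{i,l}\nu_l(x)\qquad\text{whenever }\supp x\subset E_i.
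\]
We may assume that $(w_i)$ converges coordinatewise to some $w\in\ell_q$. Choose $k'\geq k$ with $\|(w_l)_{l>k'}\|_q<2^{-k}$. After discarding finitely many terms, we find integers $J_i\to\infty$ such that $k'<J_i\leq E_i$ and $\|(w_{i,l})_{k'<l<J_i}\|_q\leq2^{-k}$.

Let $x$ be supported in $E_i$. For $k\leq l\leq k'$, Proposition \ref{step}(iii) gives $\nu_l(x)\leq\delta_l\|x\|+\delta_ln_l\rho_{J_i}(x)$. Also $k!\sum_{l\geq k}\delta_l\leq2\cdot2^{-k}$. Treating the ranges $l\leq k'$, $k'<l<J_i$ and $l\geq J_i$ separately, we obtain
\[
|y_i(x)|\leq3\cdot2^{-k}\|x\|+C\rho_{J_i}(x),
\]
where $C=k!(1+\sum_{l\leq k'}\delta_ln_l)$ does not depend on $i$.

Now apply the Hahn--Banach theorem to the vectors supported in $E_i$, and note that $\nu_l(E_ix)\leq2\nu_l(x)$ by monotonicity. We can write $y_i=y_i'+y_i''$, with both terms supported in $E_i$, so that for all $x\in\coo$,
\begin{equation}\label{dec}
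|y_i''(x)|\leq3\cdot2^{-k}\|E_ix\|\quad\text{and}\quad|y_i'(x)|\leq2C\sum_lu_{i,l}\nu_l(x).
\end{equation}
Here $u_i\geq0$, $\|u_i\|_q=1$, and $\supp u_i\subset[J_i,\max E_i]$. We may assume that $u_1<u_2<\cdots$. Since $\min E_i\geq i$, \eqref{S3} and \eqref{dec} give $\|\sum_{i\in F}a_iy_i''\|\leq\frac c2\|a\|_q$ for $F\in\cS_3$. Therefore
\begin{equation}\label{low}
\Big\|\sum_{i\in F}a_iy_i'\Big\|\geq\frac c2\Big(\sum_{i\in F}|a_i|^q\Big)^{1/q}\qquad\text{for all }F\in\cS_3.
\end{equation}

\emph{Step 3: a special sequence.} Fix $r\in\N$ and let $n=n_r$. Choose $i_0\geq n$ so that $J_i>r$ for all $i>i_0$. We construct sets $i_0<F_1<\dots<F_n$ in $\cS_2$ and a special sequence $(g_1,\dots,g_n)$ for the coding $\sigma_r$ and the system $(0,\dots,0,\nu_{r+1},\dots)$.

Given the first $s-1$ terms, let $j=\sigma_r(g_1,\dots,g_{s-1})$. By Proposition \ref{sets}(iii), choose $F_s$ and $(a_i)_{i\in F_s}$ of $\ell_q$ norm one so that $b=\sum_{i\in F_s}a_iu_i\in B_j$. Put $v_s=\sum_{i\in F_s}a_iy_i'$. Then $v_s\neq0$ by \eqref{low}, and $|v_s(x)|\leq2C\sum b_l\nu_l(x)$ by \eqref{dec}. If $l_0=\min\supp b$, then $l_0>r$ and $v_s$ is supported in $[l_0,\infty)$. Moreover, $\nu_{l_0}(x)\geq\delta_{l_0}\|(x_i)_{i\geq l_0}\|_p$ by \eqref{rec} and Proposition \ref{step}(i). So every rational vector which has the same support as $v_s$ and is close enough to $v_s/(3C)$ is a piece of weight $j$. We choose such a piece $g_s$ with $\|v_s-3Cg_s\|\leq C/n$.

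Since $\delta_r\Psi_r\leq\|\cdot\|$, Proposition \ref{step}(iv) gives $\|\sum g_s\|\leq n^{1/q}/r$. The union of the $F_s$ lies in $\cS_3$. By \eqref{low},
\[
\frac c2\,n^{1/q}\leq\Big\|\sum_{s=1}^nv_s\Big\|\leq\frac{3Cn^{1/q}}r+C.
\]
As $n^{1/q}\geq r$, this gives $c/2\leq4C/r$, which is false for large $r$. Hence no bounded sequence in $X^*$ has a lower $\ell_q$ estimate, and (iii) is proved.

Finally, let $(z_i)$ be a normalized sequence with an upper $\ell_p$ estimate in a quotient $Z$ of $X$. It is weakly null, so we may assume that it is basic. Its biorthogonal functionals extend to a bounded sequence in $Z^*\subset X^*$, and by duality this sequence has a lower $\ell_q$ estimate. This contradiction proves (ii).
\end{proof}

\section{Proof of Proposition \ref{sets}}

The argument in this section is that of \cite{OS1}. We include it because we need the sets $F$ to belong to $\cS_2$.

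Let $f(m)=\log_2(m+1)$. Schlumprecht's norm \cite{S} is the $1$-unconditional norm on $\coo$ which satisfies
\[
\|x\|_S=\|x\|_\infty\vee\sup_{m\geq2}\|x\|_{S,m},\quad\text{where}\quad\|x\|_{S,m}=\sup_{E_1<\dots<E_m}\frac1{f(m)}\sum_{i=1}^m\|E_ix\|_S.
\]
An \emph{$\ell_1^n$-average} is a vector of norm one which is the sum of $n$ successive nonzero vectors of norm at most $2/n$. We quote the basic estimate for rapidly increasing sequences, which is essentially due to Schlumprecht. It is proved in \cite[\S2]{GM} (Corollary 4 and Lemma 5 of the arXiv version, with $\epsilon=1$).

\begin{lem}\label{ris}
For each $N\geq2$ there is $M(N)$ with the following property. Let $x_1<\dots<x_N$, where $x_k$ is an $\ell_1^{n_k}$-average and $n_k$ exceeds a bound depending only on $N$ and $x_1,\dots,x_{k-1}$. Then
\[
\Big\|\sum x_k\Big\|_S\leq\frac{3N}{f(N)}\quad\text{and}\quad\Big\|\sum x_k\Big\|_{S,m}\leq3\ \text{ for all }m\geq M(N).
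\]
\end{lem}

A \emph{probability vector} is a nonnegative $w\in\coo$ with $\|w\|_1=1$.

\begin{lem}\label{entropy}
For $n\geq2$ and $0<\eps<1$ there is $N$ with the following property. If $w_1<\dots<w_N$ are probability vectors, then there are an average $u$ of some of the $w_i$, an $\ell_1^n$-average $x\geq0$, and $x^*\geq0$ with $\|x^*\|_{S^*}\leq1$, such that $x$ and $x^*$ are supported in $\supp u$ and $\|(u-2xx^*)_+\|_1\leq\eps$.
\end{lem}

\begin{proof}
For a probability vector $w$, let $H(w)$ be the maximum of $\sum_{l\in\supp w}w_l\log x_l$ over $x\geq0$ with $\|x\|_S\leq1$. It is attained at a vector $x(w)$ of norm one with the same support as $w$. Differentiating along segments from $x(w)$ shows that $w/x(w)$, taken to be zero off $\supp w$, has dual norm at most $1$.

If $u$ is the average of probability vectors $u_1<\dots<u_m$, call
\[
\Delta=H(u)-\frac1m\sum_iH(u_i)+\log m
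\]
the \emph{defect} of this average. If $E_i$ is the smallest interval containing $\supp u_i$, then by concavity of the logarithm,
\[
H(u)-\frac1m\sum_iH(u_i)\leq\frac1m\sum_i\log\|E_ix(u)\|_S\leq\log\frac{f(m)}m.
\]
Thus $\Delta\leq\log f(m)$.

Choose $R$ with $R^{-1}\log f(n^R)\leq\eps/6$, and let $N=n^R$. Form the average of $w_1,\dots,w_N$ in $R$ rounds, each time averaging consecutive groups of $n$ vectors. The defect of the whole average is the sum over the rounds of the mean defect in that round. So one of these averages, say $u=\frac1n\sum_{i=1}^nu_i$, has defect $\Delta\leq\eps/6$.

Put $y=\frac1n\sum x(u_i)$. Then $\sum_lu(l)\log y_l=H(u)-\Delta$, and hence $1\geq\|y\|_S\geq e^{-\Delta}\geq\frac12$. So $x=y/\|y\|_S$ is an $\ell_1^n$-average. Let $x^*=u/x(u)$ and $v=yx^*\leq xx^*$. The function $\varphi(t)=t-1-\log t$ is nonnegative, and it exceeds $\frac16$ for $t\leq\frac12$. Since $\|v\|_1\leq1$,
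\[
\frac16\|(u-2v)_+\|_1\leq\sum_{l\in\supp u}u(l)\,\varphi\Big(\frac{v_l}{u(l)}\Big)=\|v\|_1-1+\Delta\leq\frac\eps6.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{sets}]
Choose $2\leq N_1<N_2<\cdots$ with $N_{j+1}\geq M(N_j)$ and $12(f(N_j)/N_j)^{1/2}\leq\eps_j^q$. Let $Q_j$ be the set of probability vectors $w$ for which there are nonnegative $x,x^*\in\coo$ satisfying
\begin{gather*}
\|x\|_S\leq3,\qquad\|x\|_{S,m}\leq3f(N_j)/N_j\ \text{ for all }m\geq N_{j+1},\\
|x^*(\cdot)|\leq\|\cdot\|_{S,N_j},\qquad\|(w-2xx^*)_+\|_1\leq\eps_j^q/4.
\end{gather*}
Let $B_j$ consist of the $b\geq0$ supported in $[j,\infty)$ such that $b^q\leq w$ for some $w\in Q_j$. Then (i) holds.

Let $j<j'$, and let $w\in Q_j$ and $w'\in Q_{j'}$ have witnesses $x,x^*$ and $y,y^*$. We have $(xx^*)\wedge(yy^*)\leq(xy^*)^{1/2}(yx^*)^{1/2}$. By the Cauchy--Schwarz inequality,
\[
\|w\wedge w'\|_1\leq\frac{\eps_j^q}2+2\big(y^*(x)\,x^*(y)\big)^{1/2}\leq\frac{\eps_j^q}2+6\Big(\frac{f(N_j)}{N_j}\Big)^{1/2}\leq\eps_j^q.
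\]
This proves (ii).

For (iii), let $w_i=u_i^q$ and $N=N_j$. For $k=1,\dots,N$ in turn, choose $n_k$ as large as Lemma \ref{ris} requires. Then apply Lemma \ref{entropy}, with $n=n_k$ and $\eps=\eps_j^q/4$, to a block of the sequence $(w_i)$. We take these blocks successive, beyond $\max\{i_0,j,N\}$, and so far out that their index sets lie in $\cS_1$. Call the resulting vectors $u^k$, $x_k$ and $x_k^*$. Then $w=\frac1N\sum u^k$ belongs to $Q_j$, with witnesses
\[
x=\frac{f(N)}N\sum x_k\quad\text{and}\quad x^*=\frac1{f(N)}\sum x_k^*.
\]
It is a convex combination $\sum_{i\in F}\alpha_iw_i$ with $F\in\cS_2$, and $\sum_{i\in F}\alpha_i^{1/q}u_i=w^{1/q}\in B_j$.
\end{proof}

\section{Proof of Proposition \ref{step}}

We fix integers $d\geq1$ and $n\geq d+2$, to be specified at the end of the section. Put $D=n^{10}$, choose $j_0$ with $D^{d+2}\eps_{j_0}\leq1$, and fix a coding $\sigma$ whose values all exceed $j_0$. Let $\nu$ be any system.

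If $g$ is a piece of weight $j$ with $b$ as in \eqref{piece}, then monotonicity shows that $P_mg$ satisfies \eqref{piece} with $P_mb$. So $P_mg$ is zero or a piece of weight $j$. In particular we can, and do, choose for each piece of weight $j$ a vector $b$ supported in $[j,\max\supp g]$.

\begin{defn}
A \emph{segment} $h=(g_1,\dots,g_m;a)$ consists of a special sequence of length $m\leq n$ and an index $1\leq a\leq m$. It acts as the functional $g_a+\dots+g_m$, and its \emph{range} is the interval $[j_a,\max\supp g_m]$. A finite family of segments is \emph{$e$-admissible} if the ranges are successive and their minima form a set in $\cS_e$. We put
\[
\Phi_e(x)=\sup\Big\{\Big(\sum_{h\in\cF}|h(x)|^p\Big)^{1/p}:\cF\text{ is $e$-admissible}\Big\}.
\]
\end{defn}

A family remains $e$-admissible if we discard some of its segments, or replace them by segments with smaller ranges. The vectors $b$ of the pieces which act in an admissible family $\cF$ have disjoint supports. By H\"older's inequality, if we select at most one such piece $g_h$ from each $h\in\cF$, then
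\begin{equation}\label{one}
\Big(\sum_{h\in\cF}|g_h(x)|^p\Big)^{1/p}\leq\rho(x).
\end{equation}
In the same way, if all the ranges lie in $[J,\infty)$, then
\begin{equation}\label{all}
\Big(\sum_{h\in\cF}|h(x)|^p\Big)^{1/p}\leq n^{1/q}\rho_J(x).
\end{equation}

\begin{lem}\label{basic}
For each $e\geq0$ the following hold.
\begin{enumerate}
\item[(i)] $\Phi_e$ is a monotone seminorm and $\Phi_e\leq n^{1/q}\rho$. Its restriction to $\R^m$ depends only on the restrictions of the $\nu_l$ to $\R^m$.
\item[(ii)] If $\supp x\subset[J,\infty)$, then $\Phi_e(x)\leq\rho(x)+n\rho_J(x)$.
\item[(iii)] If $m\leq E_1<\dots<E_m$, then $(\sum_i\Phi_e(E_ix)^p)^{1/p}\leq\Phi_{e+1}(x)+L(\rho)\rho(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $h$ be a segment. If the functional $h\circ P_m$ is nonzero, then it is given by a segment with a smaller or equal range, all of whose terms lie in $\R^m$. To see this, delete the terms of the special sequence which are supported beyond $m$, and apply $P_m$ to the last remaining one. Also, for $g\in\R^m$ it suffices to test \eqref{piece} on $\R^m$. Together with \eqref{all}, this proves (i).

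Let $x$ be supported in $[J,\infty)$, and let $\cF$ be $e$-admissible. Segments with range below $J$ vanish on $x$. At most one segment $(g_1,\dots,g_m;a)$ has both $J-1$ and $J$ in its range. If $i$ is the last index with $j_i<J$, then this segment acts on $x$ as $g_i+(g_1,\dots,g_m;i+1)$, the second term being absent if $i=m$. So, at the cost of an error of at most $\rho(x)$, we may assume that all ranges lie in $[J,\infty)$. Now \eqref{all} gives (ii).

Combining the two operations, we see that for any interval $E$,
\[
\Phi_e(Ex)\leq\rho(Ex)+\sup_{\cF}\Big(\sum_{h\in\cF}|h(x)|^p\Big)^{1/p},
\]
where $\cF$ runs over the $e$-admissible families with ranges in $E$. The union of such families for $E_1,\dots,E_m$ is $(e+1)$-admissible, so (iii) follows from Minkowski's inequality.
\end{proof}

To estimate the type constant, we need to know that a fixed vector cannot be large against many families with different weights. A \emph{string} is a finite family $(b_j)_{j\in I}$ such that $b_j\in B_j$, and $\supp b_j<j'$ whenever $j<j'$ are in $I$.

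\begin{lem}\label{pack}
Let $(b_j)_{j\in I_r}$, $r=1,\dots,D$, be strings, where the sets $I_r\in\cS_d$ are pairwise disjoint and contained in $(j_0,\infty)$. Then for every nonnegative $s\in\ell_p$,
\[
\sum_{r=1}^D\Big(\sum_{j\in I_r}\langle b_j,s\rangle^p\Big)^{1/p}\leq(d+2)D^{1/q}\|s\|_p.
\]
\end{lem}

\begin{proof}
We begin with the following claim.

\begin{claim*}
Let $b\in B_j$, and let $(b_i^r)_{i\in A_r}$, $r=0,\dots,e$, be strings with $A_e\in\cS_e$. Let $M$ be the coordinatewise maximum of the vectors $b\wedge b^0_{i_0}\wedge\dots\wedge b^e_{i_e}$ over all $j<i_0<\dots<i_e$ with $i_r\in A_r$, and let $M=0$ if there are none. Then $\|M\|_q\leq2\eps_j$.
\end{claim*}

For $e=0$ this follows from Proposition \ref{sets}(ii). Let $e\geq1$, and assume the claim for $e-1$. We may assume $A_e\neq\emptyset$. Put $m=\min A_e$, so that $A_e$ is a union of at most $m$ sets from $\cS_{e-1}$. For $i\in A_0$ with $i>j$, let $M_i$ be the maximum over the choices with $i_0=i$. Each $M_i$ is supported in $[m,\infty)$. By the definition of a string, at most one $i<m$ has $M_i\neq0$, and for this $i$ we have $\|M_i\|_q\leq\|b\wedge b_i^0\|_q\leq\eps_j$. If $i\geq m$, we apply the inductive hypothesis to $b_i^0$, the strings numbered $1,\dots,e-1$, and each of the parts of the last string. This gives $\|M_i\|_q\leq2m\eps_i\leq2i\eps_i$. Summing over $i$ and using \eqref{eps} proves the claim.

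By duality, choose $\beta_r=\sum_{j\in I_r}c_jb_j$, with $c_j\geq0$ and $\sum_{j\in I_r}c_j^q\leq1$, so that the sum in the lemma equals $\langle\sum_r\beta_r,s\rangle$. Then $\|\beta_r\|_q\leq1$ and $\beta_r\leq\max_{j\in I_r}b_j$. Let $R\subset\{1,\dots,D\}$ have $d+2$ elements. The vector $\bigwedge_{r\in R}\beta_r$ is dominated by the maximum of $\bigwedge_{r\in R}b_{i_r}$ over all choices of $i_r\in I_r$. The $i_r$ are distinct. We sort the choices according to their relative order and their least element $j$, and apply the claim with $e=d$. This yields
\[
\Big\|\bigwedge_{r\in R}\beta_r\Big\|_q\leq(d+2)!\sum_{j>j_0}2\eps_j\leq(d+2)!\,\eps_{j_0}.
\]
At each coordinate, a value $\beta_r$ which is not among the $d+1$ largest is the minimum of itself and those $d+1$ values. Hence
\[
\sum_r\beta_r\leq(d+1)\max_r\beta_r+\sum_{|R|=d+2}\ \bigwedge_{r\in R}\beta_r.
\]
It follows that $\|\sum_r\beta_r\|_q\leq(d+1)D^{1/q}+D^{d+2}\eps_{j_0}\leq(d+2)D^{1/q}$.
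\end{proof}

The next lemma contains the main estimate. The weight of a piece determines all the earlier terms of its special sequence. Because of this, the supremum defining $\Phi_e$ on a random sum can essentially be taken over a small collection of segments which does not depend on the signs.

\begin{lem}\label{type}
There is a constant $C_d$, depending only on $d$ and $p$, such that for $0\leq e\leq d$ and every finite random sum $x=\sum\xi_iz_i$ with $z_i\in\coo$,
\[
\|\Phi_e(x)\|_{L_p}\leq n^{1/d}\Big(\sum_i\Phi_e(z_i)^p\Big)^{1/p}+C_d\|\rho(x)\|_{L_p}.
\]
\end{lem}

\begin{proof}
We may assume $\|\rho(x)\|_{L_p}=1$. Put $s_l=\|\nu_l(x)\|_{L_p}$, so that $\|s\|_p=1$. Define a random vector $w$ by $w_l=(\nu_l(x)-n^2s_l)_+$. By Kahane's inequality there is a universal $\kappa$ with $\|\nu_l(x)\|_{L_{2p}}\leq\kappa s_l$. For $s_l>0$ this gives
\[
\E w_l^p\leq\frac{\E\,\nu_l(x)^{2p}}{(n^2s_l)^p}\leq\Big(\frac{\kappa^2s_l}{n^2}\Big)^p,
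\]
and $w_l=0$ if $s_l=0$. Hence
\begin{equation}\label{excess}
\big(\E\|w\|_p^p\big)^{1/p}\leq\kappa^2n^{-2}.
\end{equation}

For $1\leq a<m\leq n$, we say that $h=(g_1,\dots,g_m;a)$ has \emph{shape} $(a,m)$ and \emph{stem} $(g_1,\dots,g_{m-1};a)$. Write $b^h$ for the vector $b$ of its last piece $g_m$. In an $e$-admissible family of such segments, the vectors $b^h$, indexed by the weights of the last pieces, form a string whose index set lies in $\cS_d$. Since $\sigma$ is injective, segments of the same shape with different stems have last pieces of different weights.

Fix a shape. For as long as possible, choose $e$-admissible families $\cF_1,\cF_2,\dots$ of segments of this shape such that
\[
\Big(\sum_{h\in\cF_r}\langle b^h,s\rangle^p\Big)^{1/p}>n^{-4}
\]
and no stem occurring in $\cF_r$ has occurred in an earlier family. If we could choose $D$ families, then Lemma \ref{pack} would give $n^5\leq D^{1/p}<(d+2)n^4$. So the process stops after fewer than $D$ steps.

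Do this for every shape, and let $\cC$ be the finite set of all stems which occur. It does not depend on the signs. It is a union of at most $n^2D$ families which are $e$-admissible, so by \eqref{all},
\begin{equation}\label{small}
\sum_{h\in\cC}\E|h(x)|^p\leq n^2Dn^{p/q}\leq n^{13}.
\end{equation}
Now consider an $e$-admissible family of segments of one shape, none of whose stems is in $\cC$. Because the process has stopped, $(\sum\langle b^h,s\rangle^p)^{1/p}\leq n^{-4}$ for this family. Since $\nu_l(x)\leq n^2s_l+w_l$, its last pieces $g$ satisfy
\begin{equation}\label{light}
\Big(\sum|g(x)|^p\Big)^{1/p}\leq n^{-2}+\|w\|_p
\end{equation}
for every choice of signs.

Fix the signs, and let $\cF$ be any $e$-admissible family. For $h=(g_1,\dots,g_m;a)\in\cF$, let $l$ be the largest index in $[a,m]$ such that $h^0=(g_1,\dots,g_l;a)$ belongs to $\cC$. If there is none, let $l=a-1$ and $h^0=0$. Then, omitting terms with index greater than $m$,
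\[
h=h^0+g_{l+1}+\sum_{i\geq l+2}g_i.
\]
For $i\geq l+2$, $g_i$ is the last piece of a segment of shape $(a,i)$ whose stem is not in $\cC$. We apply \eqref{one} to the terms $g_{l+1}$, and \eqref{light} to each of the at most $n^2$ shapes. This gives
\begin{equation}\label{three}
\Big(\sum_{h\in\cF}|h(x)|^p\Big)^{1/p}\leq\Big(\sum_{h\in\cF}|h^0(x)|^p\Big)^{1/p}+\rho(x)+1+n^2\|w\|_p.
\end{equation}

For $h\in\cC$ let $\tau_h=(\sum_ih(z_i)^2)^{1/2}$, and define $Y\geq0$ by
\[
Y^p=\sum_{h\in\cC}|h(x)|^p\,\mathbf 1_{\{|h(x)|>n^{1/d}\tau_h\}}.
\]
As $p\leq2$, we have $\tau_h^p\leq\sum_i|h(z_i)|^p$. The nonzero $h^0$ form an $e$-admissible family contained in $\cC$. Therefore
\begin{equation}\label{core}
\Big(\sum_{h\in\cF}|h^0(x)|^p\Big)^{1/p}\leq n^{1/d}\Big(\sum_i\Phi_e(z_i)^p\Big)^{1/p}+Y.
\end{equation}
By Khintchine's inequality there is $A$, depending only on $d$ and $p$, such that for $\tau_h>0$,
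\[
\E|h(x)|^p\,\mathbf 1_{\{|h(x)|>n^{1/d}\tau_h\}}\leq\frac{\E|h(x)|^{p+13d}}{n^{13}\tau_h^{13d}}\leq An^{-13}\,\E|h(x)|^p.
\]
So $\E Y^p\leq A$ by \eqref{small}. Insert \eqref{core} into \eqref{three}, take the supremum over $\cF$, and take $L_p$ norms. By \eqref{excess}, the lemma holds with $C_d=A^{1/p}+2+\kappa^2$.
\end{proof}

We also need real interpolation, normalized so that no constants are lost. For seminorms $\rho\leq\rho'$ on $\coo$ and $0<\theta<1$, put
\[
K_t(x)^p=\inf_{y\in\coo}\big(\rho(y)^p+t^p\rho'(x-y)^p\big),\qquad k(t)=\inf_{\lambda\in\R}\big(|\lambda|^p+t^p|1-\lambda|^p\big),
\]
and define the seminorm $\Psi$ by
\begin{equation}\label{psi}
\Psi(x)^p=\int_0^\infty K_t(x)^p\,\frac{dt}{t^{1+\theta p}}\bigg/\int_0^\infty k(t)\,\frac{dt}{t^{1+\theta p}}.
\end{equation}

\begin{lem}\label{interp}\
\begin{enumerate}
\item[(i)] If a functional $h$ satisfies $|h|\leq A\rho$ and $|h|\leq\rho'$, then $|h|\leq A^{1-\theta}\Psi$.
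\item[(ii)] $\rho\leq\Psi\leq\rho^{1-\theta}(\rho')^\theta$.
\item[(iii)] $\Gamma(\Psi)\leq\Gamma(\rho)^{1-\theta}\Gamma(\rho')^\theta$.
\item[(iv)] If $\rho$ and $\rho'$ are monotone, then so is $\Psi$, and the restriction of $\Psi$ to $\R^m$ depends only on those of $\rho$ and $\rho'$.
\end{enumerate}
\end{lem}

\begin{proof}
In (i) we have $K_t(x)^p\geq A^{-p}k(At)|h(x)|^p$, and we integrate. The first inequality in (ii) follows from (i) with $A=1$ and the Hahn--Banach theorem. For the second, we may assume $\rho(x)>0$. Taking $y=\lambda x$ gives $K_t(x)^p\leq\rho(x)^pk(t\rho'(x)/\rho(x))$, and we integrate again.

For (iii), let $A=\Gamma(\rho)$ and $B=\Gamma(\rho')$ be finite. Applying the definitions of $T$ and $L$ to both parts of a decomposition gives
\[
\E K_t\Big(\sum\xi_iz_i\Big)^p\leq A^p\sum_iK_{tB/A}(z_i)^p,\qquad\sum_{i=1}^mK_t(E_ix)^p\leq A^pK_{tB/A}(x)^p,
\]
where $m\leq E_1<\dots<E_m$. Integration yields the constant $A^p(B/A)^{\theta p}$. For (iv), replace $y$ by $P_my$ in the definition of $K_t$.
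\end{proof}

\begin{proof}[Proof of Proposition \ref{step}]
Let
\[
\rho'=\max\big\{\rho,\ \max_{0\leq e<d}n^{-e/d}\Phi_e\big\}.
\]
Then $\rho\leq\rho'\leq n^{1/q}\rho$. Since $\Phi_d\leq n\rho$, we have $n^{-e/d}\Phi_{e+1}\leq n^{1/d}\rho'$ for every $e<d$. Bounding the maximum by the sum, Lemmas \ref{basic}(iii) and \ref{type} give
\[
L(\rho')\leq dn^{1/d}+(d+1)L(\rho),\qquad T(\rho')\leq dn^{1/d}+(dC_d+1)T(\rho).
\]
Thus $\Gamma(\rho')\leq C_d'n^{1/d}\Gamma(\rho)$, where $C_d'$ depends only on $d$ and $p$.

Assume $n>K^q$, define $\theta\in(0,1)$ by $n^{\theta/q}=K$, and let $\Psi$ be given by \eqref{psi}. By Lemma \ref{interp}(iii),
\[
\Gamma(\Psi)\leq(C_d')^\theta K^{q/d}\,\Gamma(\rho).
\]
We now choose $d$ so that $K^{q/d}<1+\gamma$. We then choose $n$ so large, and hence $\theta$ so small, that $(C_d')^\theta K^{q/d}\leq1+\gamma$. These choices do not depend on the system, and they give (ii).

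Lemma \ref{interp}(ii) gives (i). It also gives $\Psi\leq\rho'$, so (iii) follows from Lemma \ref{basic}(ii). If $h$ is the sum of a special sequence of length $n$, then $|h|\leq\Phi_0\leq\rho'$ and $|h|\leq n^{1/q}\rho$. So $|h|\leq n^{(1-\theta)/q}\Psi$ by Lemma \ref{interp}(i), which is (iv). Monotonicity and (v) follow from Lemmas \ref{basic}(i) and \ref{interp}(iv).
\end{proof}

\section{Examples}

Suitable choices of $(\eta_k)$ give examples which are locally as close to Hilbert space as we wish.

\begin{proof}[Proof of Corollary \ref{hilbert}]
A norm with type $2$ constant $1$ satisfies the parallelogram law, as one sees by applying the type inequality to $x,y$ and to $x+y,x-y$. By compactness, for each $N$ there is $\eta(N)>0$ such that every $N$-dimensional space with type $2$ constant at most $1+\eta(N)$ is $2$-isomorphic to $\ell_2^N$.

Let $k(N)$ be the largest $k$ with $2\cdot k!\leq\omega_N$. Each value is taken only finitely often, so we can choose $(\eta_k)$ with $\eta_{k(N)}\leq\eta(N)$ for all $N$. Let $X$ be given by Theorem \ref{main} with $p=2$. Comparing $\|\cdot\|$ with $\tn{\cdot}_{k(N)}$ shows that the $N$-dimensional subspaces of $X$ are $\omega_N$-isomorphic to $\ell_2^N$.

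A noncompact operator from $\ell_2$ into a quotient of $X$ would map some orthonormal sequence to a seminormalized sequence with an upper $\ell_2$ estimate. This is excluded by Theorem \ref{main}(ii). The statement about subspaces of $X^*$ follows by taking adjoints.
\end{proof}

Pisier's example \cite{P} separates type $p$ from $p$-uniform smoothability among superreflexive spaces. Our spaces show that this separation can persist in every subspace and every quotient.

\begin{cor}
Let $X$ be as in Theorem \ref{main}. No infinite dimensional subspace of a quotient of $X$ has an equivalent $p$-uniformly smooth norm, or an unconditional basis. No infinite dimensional subspace of $X^*$ has an equivalent $q$-uniformly convex norm.
\end{cor}

\begin{proof}
An infinite dimensional $p$-uniformly smooth space is reflexive and has $(S_p)$. Quotients of $X$ have type $p$, so their normalized unconditional sequences have upper $\ell_p$ estimates. Either possibility contradicts Theorem \ref{main}(ii). The last statement follows by duality.
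\end{proof}

In the other direction, type $p$ does give every Orlicz upper estimate which is strictly weaker than the $\ell_p$ estimate in the sense below. The proof is a simple use of spreading models, in the spirit of Rakov's results.

\begin{prop}
Let $M$ be an Orlicz function with $M(1)=1$ and $M(t)/t^p\to\infty$ as $t\to0$. In a space of type $p$, every normalized weakly null sequence has a subsequence which is dominated by the unit vector basis of $\ell_M$.
\end{prop}

\begin{proof}
Choose $1=t_0>t_1>\cdots>0$ so that, for $k\geq1$, we have $t_k\leq4^{-k}$ and $t^p\leq2^{-kp}M(t)$ for all $t\leq t_k$. Let $T$ be the type constant. A spreading model of a normalized weakly null sequence is $2$-unconditional \cite{BS}, so here it has an upper $\ell_p$ estimate with constant $2T$. We can therefore choose a subsequence $(y_i)$ such that
\[
\Big\|\sum_{i\in F}a_iy_i\Big\|\leq3T\Big(\sum_{i\in F}|a_i|^p\Big)^{1/p}\quad\text{whenever }k\leq F\text{ and }|F|\leq1/M(t_{k+1}).
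\]
Let $a\in\coo$ satisfy $\sum M(|a_i|)\leq1$, and put $F_k=\{i:t_{k+1}<|a_i|\leq t_k\}$. Then $|F_k|\leq1/M(t_{k+1})$. Splitting $F_k$ at $k$ gives $\|\sum_{i\in F_k}a_iy_i\|\leq k4^{-k}+3T2^{-k}$ for $k\geq1$. Hence $\|\sum a_iy_i\|\leq1/M(t_1)+1+3T$.
\end{proof}

Thus the spaces in Theorem \ref{main} have Freeman's property $(U_V)$ \cite{F} for each of these Orlicz bases $V$, while they contain no normalized sequence dominated by the basis of $\ell_p$. By \eqref{S3}, their bases satisfy lower $\ell_p$ estimates on Schreier admissible blocks. We do not know whether a space of type $p$ must contain $\ell_p$ if it has a basis with a uniform lower $\ell_p$ estimate on all normalized block sequences.

\end{document}
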